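# Supermartingales and other processes as pointwise limits of martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The processes that are limits of a sequence of martingales, almost surely at all times, are characterized on an arbitrary filtered probability space. This determines which nonnegative supermartingales are pointwise limits of Radon–Nikodym density processes, a question raised by Perkowski and Ruf. In a Brownian filtration, an optional process is a pointwise limit of martingales if and only if its paths are of Baire class one and it is a local martingale on a dense open set of times.

## 1. Introduction

By Fatou's lemma, a limit of density processes of probability measures is a nonnegative supermartingale. This is how supermartingales enter the dual approach to stochastic control; see Kramkov and Schachermayer (1999). The mass lost in the limit can be recorded by a countably additive measure [Föllmer (1972)] or by a finitely additive one [Cvitanić, Schachermayer and Wang (2001), Karatzas and Žitković (2003)].

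The converse problem is to decide which supermartingales are pointwise limits of martingales. Perkowski and Ruf (2015) raise it in their study of supermartingales as Radon–Nikodym densities. More generally, one may ask how much of the martingale property survives pointwise convergence when no bound is imposed. The available results concern other modes of convergence.

- At a single time there is essentially no constraint in a Brownian filtration, since every random variable is the terminal value of a local martingale [Dudley (1977), Émery, Stricker and Yan (1983)]. At the other extreme, a locally uniform limit in probability of continuous local martingales is a local martingale; see Cherny (2006).
- If the space supports a Brownian motion, every nonnegative right-continuous supermartingale is obtained from martingales by five iterated pointwise limits. It is also a Fatou limit of martingales, a notion that ignores an exceptional set of times. These are Proposition 5.9 and Theorem F.2 in Perkowski and Ruf (2015).
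- Under the same assumption, every strong supermartingale is the limit of one sequence of martingales in probability at each stopping time; see Theorem 2.8 in Czichowsky and Schachermayer (2016). Their Section 4 shows that their Komlós theorem for martingales fails for almost sure convergence.

In this paper, we solve the pointwise problem for every process and every filtration. Each process $X$ has a closed *singular set* of times near which it is not a local martingale. Consider an observer who receives information only at those times. Apart from a regularity condition of Baire type, $X$ is a pointwise limit of martingales exactly when this observer can be arbitrarily surprised during each interval on which $X$ is not a local martingale. For nonnegative supermartingales no regularity condition is needed, and the approximating martingales can be taken to be densities of equivalent probability measures.

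In a Brownian filtration, the criterion says that the singular set is nowhere dense. Thus $|W|$ and the Cantor function are pointwise limits of martingales, while $W^2$ and $e^{-t}$ are not. If the space supports a Poisson process, every nonnegative supermartingale is a pointwise limit. We also show that the five limits above can be reduced to two, but not to one.

The problem has a classical counterpart, namely the description of pointwise limits of holomorphic or harmonic functions; see Osgood (1901), Lukeš et al. (2003) and Gardiner and Gustafsson (2005). From that theory we borrow Osgood's use of the Baire category theorem, and the idea of forming convex combinations on sets where a sequence is bounded. The strategies that discard mass go back to Dudley (1977) and Harrison and Pliska (1981). Their use for approximating a compensator is taken from Perkowski and Ruf (2015) and Czichowsky and Schachermayer (2016). Here such strategies must be built from the filtration alone, and must stay bounded on a prescribed random set.

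### Structure of the paper

Section 2 defines singular sets and surprises. Section 3 states the main results and derives their consequences. Sections 4 and 5 prove necessity and sufficiency. Appendix A treats processes with paths of Baire class one.

### Basic notation

We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ satisfying the usual conditions, and assume nothing else about it. Statements about paths and random sets hold outside an evanescent set. Local martingales are càdlàg and may have any $\mathcal F_0$-measurable initial value. We write $X^\tau$ for a stopped process and $[\tau]$ for the graph of $\tau$, and we set $\inf\varnothing=\infty$.

An *interval* is a stochastic interval $[\sigma,\tau]$ with bounded stopping times $\sigma\le\tau$. It is *trivial* if $\sigma=\tau$ almost surely. We use the section and projection theorems as presented in Dellacherie and Meyer (1978, 1982).

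A *strong supermartingale* is an optional process $Z$ such that $Z_\tau$ is integrable and $\mathbb E[Z_\tau|\mathcal F_\sigma]\le Z_\sigma$ for every interval $[\sigma,\tau]$. Every càdlàg supermartingale is one. Such a process has a unique *Mertens decomposition* $Z=M-A$, where $M$ is a local martingale and $A$ is predictable and nondecreasing with $A_0=0$. The process $A$ may jump from the left and from the right. See Mertens (1972) and Dellacherie and Meyer (1982), Appendix I, Theorem 20.

## 2. Singular sets and surprises

### 2.1. Pointwise limits

A sequence $(X^{(n)})$ converges *pointwise* to $X$ if, almost surely, $X^{(n)}_t\to X_t$ for all $t\ge0$. For optional processes, the section theorem shows that this is the same as almost sure convergence at each finite stopping time.

The Borel–Cantelli lemma allows us to replace each $X^{(n)}$ by a sufficiently good approximation, locally uniformly in probability. By stopping, truncation and Doob's inequality, a local martingale can be so approximated by bounded martingales. Hence local martingales and bounded martingales have the same pointwise limits, which we call *pointwise limits of martingales*.

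**Definition 2.1.** A real-valued process is *of the first class* if it is the pointwise limit of processes $Y^{(m)}=R^{(m)}+V^{(m)}$, where $R^{(m)}$ is a local martingale and $V^{(m)}$ is continuous and adapted.

By the same observation, we may assume that $R^{(m)}$, $V^{(m)}$ and the total variation of $V^{(m)}$ are bounded by constants depending on $m$. For $V^{(m)}$, truncate, average over a short past time window, and stop.

In most situations, the condition can be read off the paths. Recall that a function is of Baire class one if it is a pointwise limit of continuous functions. Every function with left and right limits has this property.

**Proposition 2.2.** *Let $X$ be optional with paths of Baire class one. Then $X$ is of the first class if one of the following holds:*

- *$\mathbb E[\sup_{t\le T}|X_t|]<\infty$ for all $T>0$;*
- *the filtration is quasi-left-continuous, that is, martingales do not jump at predictable times.*

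*If all martingales are continuous, then conversely every process of the first class has paths of Baire class one.*

The proof is given in Appendix A.

### 2.2. The singular set

Let $X$ be a real-valued optional process. We say that $X$ is a *local martingale on* $[\sigma,\tau]$ if $X^\tau-X^\sigma$ is a local martingale.

**Definition 2.3.** For rational $q\ge0$, let $\tau_q$ be the essential supremum of the bounded stopping times $\tau\ge q$ such that $X$ is a local martingale on $[q,\tau]$. The *singular set* $S=S(X)$ is the complement of $\bigcup_q(q,\tau_q)$.

The set $S$ is closed and optional. Since $X^{\tau\vee\tau'}=X^\tau+X^{\tau'}-X^{\tau\wedge\tau'}$, the family in the definition is stable under maxima. Thus $\tau_q$ is the limit of a nondecreasing sequence from that family.

**Lemma 2.4.** *If $X$ is a local martingale on $[\sigma,\tau]$, then $S\cap(\sigma,\tau)=\varnothing$. Moreover, $\tau_q\le\tau_r$ for rationals $q\le r$.*

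*Proof.* Set $L=X^\tau-X^\sigma$. Let $\tau'=\tau\vee q$ on $\{\sigma\le q\}$ and $\tau'=q$ otherwise. Then $X^{\tau'}-X^q=\mathbf 1_{\{\sigma\le q\}}(L-L^q)$ is a local martingale. Hence $\tau_q\ge\tau$ on $\{\sigma\le q\}$, which gives both claims. ∎

**Lemma 2.5.** *A strong supermartingale $Z=M-A$ is a local martingale on $[\sigma,\tau]$ if and only if $A_\sigma=A_\tau$. Its singular set is $\{0\}\cup\operatorname{supp}A$, where $\operatorname{supp}A$ is the set of times with no neighborhood on which $A$ is constant.*

*Proof.* The first claim holds because a predictable local martingale of finite variation is constant. In particular, $A$ is constant on $[q,\tau_q)$.

Let $\theta=\inf\{t>q:A_t>A_q\}$. The predictable set $\{A>A_q\}\cap(q,\theta]$ is the graph of a predictable time, announced by a sequence $(\theta_k)$. The process $A$ is constant on $[q,(\theta\wedge\theta_k\wedge k)\vee q]$ for each $k$. Hence $\tau_q=\theta$, and the second claim follows. ∎

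### 2.3. Surprises

Let $\Gamma$ be a closed optional set and let $\varepsilon\in(0,1)$.

**Definition 2.6.** An event $E\in\mathcal F_\tau$ with $P[E]>0$ is an *$\varepsilon$-surprise along $\Gamma$ in* $[\sigma,\tau]$ if the martingale $p_t=P[E|\mathcal F_t]$ satisfies
$$p_\sigma\le\varepsilon\qquad\text{and}\qquad p_t\notin(\varepsilon,1)\quad\text{for all }t\in\Gamma .$$
An interval is *$\Gamma$-regular* if, for some $\varepsilon\in(0,1)$, it contains no $\varepsilon$-surprise along $\Gamma$.

Seen from $\Gamma$, a surprise has probability at most $\varepsilon$ until it becomes certain. The word "regular" comes from discrete time, where it describes filtrations whose nonnegative martingales grow by at most a fixed factor in each step; see Weisz (1994).

If $E\in\mathcal F_\tau$ and $p_\sigma\le\varepsilon$, then $p\le\varepsilon$ on $[0,\sigma]$ and $p\in\{0,1\}$ on $[\tau,\infty)$. So only the times in $\Gamma\cap(\sigma,\tau)$ need to be checked. Moreover, a surprise in an interval is a surprise in every larger interval.

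**Example 2.7.** If all martingales are continuous and $(\sigma,\tau)\subset\Gamma$, then $[\sigma,\tau]$ is $\Gamma$-regular, by the intermediate value theorem.

**Example 2.8.** Suppose that the filtered space supports a Brownian motion $W$ and that $\Gamma$ is nowhere dense. Then only trivial intervals are $\Gamma$-regular.

Indeed, let $[\sigma,\tau]$ be nontrivial. For some rational $q$, the times $\alpha=(q\vee\sigma)\wedge\tau$ and $\beta=\inf\{t>\alpha:t\in\Gamma\}\wedge\tau$ define a nontrivial interval. For small $h>0$, the event $H=\{P[\beta<\alpha+h|\mathcal F_\alpha]<\varepsilon\}$ has positive probability. Choose $a$ with $P[W_h>a]=\varepsilon$. Then
$$H\cap\{\beta\ge\alpha+h\}\cap\{W_{\alpha+h}-W_\alpha>a\}$$
is an $\varepsilon$-surprise along $\Gamma$ in $[\alpha,\beta]$.

**Example 2.9.** Suppose that the filtered space supports a Poisson process of rate $\lambda$. Then, for every $\Gamma$, only trivial intervals are $\Gamma$-regular.

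To see this, let $[\sigma,\tau]$ be nontrivial, let $T$ be the first jump time after $\sigma$, and set $\beta=\tau\wedge(\sigma+\varepsilon/\lambda)$. The event $E=\{T\le\beta\}$ has probability $\lambda\mathbb E[T\wedge\beta-\sigma]>0$. Its conditional probability is at most $\varepsilon$ on $[\sigma,T)$ and belongs to $\{0,1\}$ on $[T,\infty)$.

## 3. Characterization of pointwise limits

### 3.1. The general case

**Theorem 3.1.** *Let $X$ be a real-valued optional process with singular set $S$. Then $X$ is a pointwise limit of martingales if and only if both of the following conditions hold:*

(i) *$X$ is of the first class;*

(ii) *$X$ is a local martingale on every $S$-regular interval.*

### 3.2. The supermartingale case

For nonnegative supermartingales, condition (i) can be dropped and the conclusion is stronger.

**Theorem 3.2.** *Let $Z=M-A$ be a nonnegative strong supermartingale with $\mathbb E[Z_0]=1$, and let $S=\{0\}\cup\operatorname{supp}A$. The following statements are equivalent:*

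(a) *there are probability measures $Q_n\sim P$, each with a density that is bounded and bounded away from zero, whose density processes converge pointwise to $Z$;*

(b) *$Z$ is a pointwise limit of martingales;*

(c) *every interval $[\sigma,\tau]$ with $P[A_\sigma<A_\tau]>0$ contains an $\varepsilon$-surprise along $S$, for every $\varepsilon\in(0,1)$.*

The implication from (a) to (b) is trivial. The one from (b) to (c) follows from Theorem 3.1 and Lemma 2.5. The remaining proofs are in Sections 4 and 5.

### 3.3. Brownian and Poisson filtrations

In this subsection, $Z=M-A$ is as in Theorem 3.2.

**Corollary 3.3.** *Suppose that the filtered space supports a Brownian motion and that all martingales are continuous. An optional process $X$ is a pointwise limit of martingales if and only if, almost surely, its path is of Baire class one and $S(X)$ is nowhere dense. The supermartingale $Z$ satisfies* (a) *if and only if $\operatorname{supp}A$ is almost surely nowhere dense.*

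*Proof.* By Proposition 2.2 and Lemma 2.5, it suffices to show that (ii) holds exactly when $S$ is nowhere dense. One direction is Example 2.8.

For the other, assume (ii). For rational $q$, let $\theta=\inf\{t>q:t\notin S\}\wedge(q+1)$. The interval $[q,\theta]$ is $S$-regular by Example 2.7, so $(q,\theta)$ misses $S$ by Lemma 2.4. Hence $\theta=q$. As $q$ was arbitrary, $S$ has empty interior. ∎

**Corollary 3.4.** *Suppose that the filtered space supports a Poisson process. Then every process of the first class is a pointwise limit of martingales, and every $Z$ satisfies* (a). *In the filtration of a Lévy process with nonzero Lévy measure, every optional process with paths of Baire class one is a pointwise limit of martingales.*

*Proof.* Use Example 2.9. A Lévy filtration is quasi-left-continuous, and counting the jumps above a suitable size gives a Poisson process. ∎

**Corollary 3.5.** *If the filtered space supports a Brownian motion, there are density processes $Z^{(k,n)}$ as in* (a) *such that $Z=\lim_k\lim_nZ^{(k,n)}$ pointwise, and the outer limit is uniform. A single limit does not suffice in general.*

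*Proof.* Set $A^{(k)}=k^{-1}\sum_{j\ge1}\mathbf 1_{\{A>j/k\}}$. Then $Z\le M-A^{(k)}\le Z+1/k$. By localization and Fatou's lemma, $M-A^{(k)}$ is a strong supermartingale. Its singular set is locally finite, so Example 2.8 and Theorem 3.2 apply to it. For the last claim, take $Z_t=e^{-t}$ in Corollary 3.3. ∎

**Example 3.6.** In the filtration of a Brownian motion $W$, the criterion concerns the closed support of the drift and not its absolute continuity. The process $W_t+\int_0^t\mathbf 1_K(s)\,\mathrm ds$ is a pointwise limit of martingales for every closed nowhere dense set $K$, even one of positive measure. The process $W_t+f(t)$ is not such a limit if $f$ is strictly increasing, even when $f$ is singular.

The two conditions of Theorem 3.1 are independent. In this filtration, $X_t=t$ satisfies only (i). The indicator of the left endpoints of the gaps of the Cantor set satisfies only (ii).

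**Example 3.7.** In other filtrations, the criterion need not be topological. Let $K$ be the Cantor set and $f$ the Cantor function, extended by $1$ beyond time $1$. Inside each gap of generation $k$, toss $n_k\ge1$ independent fair coins at distinct fixed times, and let the tosses generate the filtration. Then $Z=1-f$ is a pointwise limit of martingales if and only if $(n_k)$ is unbounded.

Suppose that $(n_k)$ is unbounded and $P[f(\sigma)<f(\tau)]>0$. There is a gap $(g,d)$ with $2^{-n_k}\le\varepsilon$ and $P[\sigma\le g,\ d\le\tau]>0$. Intersecting this event with a suitable outcome of the tosses in that gap gives an $\varepsilon$-surprise along $K$.

Suppose instead that $n_k\le n$ for all $k$. A nonnegative martingale is continuous at the points of $K$ and grows by a factor of at most $2^n$ within a gap. So a conditional probability that starts below $1$ cannot reach $1$ without taking a value in $[2^{-n},1)$ on $K$. Hence every interval is $K$-regular.

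**Remark 3.8.** Let $Z$ be right-continuous and satisfy (a). By Corollary 5.2 in Perkowski and Ruf (2015) and its proof, every weak-star cluster point of $(Q_n)$ is a Föllmer finitely additive measure for $Z$. Theorem 3.2 describes exactly when that construction works in one step.

## 4. Proofs: Necessity

Let $(M^{(n)})$ be bounded martingales that converge pointwise to $X$. Condition (i) is clear. The optional process $G=\sup_n|M^{(n)}|$ is finite at all times. Fix an interval $[\sigma,\tau]$ that contains no $\varepsilon$-surprise along $S$. We must show that $X$ is a local martingale on it.

We first show that a bound for $G$ on $S$ is enough to pass the martingale property to the limit. The Baire category theorem then provides such a bound locally.

### 4.1. Bounds along the singular set

**Lemma 4.1.** *Let $[\alpha,\theta]\subset[\sigma,\tau]$ be an interval, and suppose that $G\le K$ on $S\cap(\alpha,\theta)$ for a constant $K$. Then $X$ is a local martingale on $[\alpha,\theta]$.*

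*Proof.* Let $E_k=\{G_\theta>k\}$ and
$$\kappa_k=\inf\{t\ge\alpha:\ t\in S\cup\{\alpha\},\ P[E_k|\mathcal F_t]>\varepsilon\}.$$
These stopping times are nondecreasing in $k$, and $P[\kappa_k<\infty]\le P[E_k]/\varepsilon\to0$.

The event $E_k\cap\{\alpha<\theta\le\kappa_k\}$ belongs to $\mathcal F_{\theta\wedge\kappa_k}$. Its conditional probability is at most $\varepsilon$ at time $\alpha$ and on $S\cap(\alpha,\theta\wedge\kappa_k)$. From time $\theta\wedge\kappa_k$ on, it lies in $\{0,1\}$. Since there is no $\varepsilon$-surprise, the event is null. As $\kappa_k\in S\cup\{\alpha\}$ when $\kappa_k$ is finite, we obtain
$$G_{\theta\wedge\kappa_k}\le G_\alpha\vee k\vee K .$$

Let $\rho_k=\kappa_k$ on $\{G_\alpha\le k\}$ and $\rho_k=\alpha$ otherwise. Then $\rho_k\uparrow\infty$. By optional sampling, the martingales $(M^{(n)})^{\theta\wedge\rho_k}-(M^{(n)})^\alpha$ are bounded uniformly in $n$. Their terminal values therefore converge in $L^2$. By Doob's inequality, their pointwise limit $X^{\theta\wedge\rho_k}-X^\alpha$ is a càdlàg martingale. ∎

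**Lemma 4.2.** *Almost surely, $G$ is unbounded on $S\cap J$ for every open subinterval $J$ of $(\sigma,\tau)$ that meets $S$.*

*Proof.* For rational $q$ and $K\in\mathbb N$, set
$$\alpha=(q\vee\sigma)\wedge\tau,\qquad\theta=\inf\{t>\alpha:t\in S,\ G_t>K\}\wedge\tau .$$
By Lemmas 4.1 and 2.4, almost surely $S\cap(\alpha,\theta)=\varnothing$ for all $q$ and $K$.

Suppose that $G\le K$ on $S\cap J$ on such a path. Choose $q\in J$ to the left of a point of $S\cap J$. Then $\theta\ge\sup J$, so $(\alpha,\theta)$ meets $S$, a contradiction. ∎

### 4.2. Proof of Theorem 3.1, necessity

The martingales may jump at left endpoints of gaps of $S$, where the category argument gives no bound. We treat those times first.

Choose stopping times $\lambda_j$ with values in $(S\cap(\sigma,\tau))\cup\{\tau\}$ whose graphs are disjoint before $\tau$ and cover all jump times of all $M^{(n)}$ in $S\cap(\sigma,\tau)$. Set $\mu_j=\inf\{t>\lambda_j:t\in S\}\wedge\tau$.

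For $E\in\mathcal F_{\mu_j}$, the event $E\cap\{P[E|\mathcal F_{\lambda_j}]\le\varepsilon\}$ is null, since otherwise it would be an $\varepsilon$-surprise along $S$ in $[\lambda_j,\mu_j]$. Thus $P[E|\mathcal F_{\lambda_j}]$ is either zero or larger than $\varepsilon$. Where $P[G_{\mu_j}>K|\mathcal F_{\lambda_j}]$ vanishes, optional sampling gives $G_{\lambda_j}\le K$. Hence
$$P[G_{\mu_j}>K|\mathcal F_{\lambda_j}]\ge\varepsilon\mathbf 1_{\{G_{\lambda_j}>K\}}.$$

For rational $q$ and $K\in\mathbb N$, define the stopping time
$$\theta_{q,K}=\inf\{\mu_j:\ q<\lambda_j<\mu_j,\ G_{\mu_j}>K\}$$
and the events $H_j=\{q<\lambda_j<\mu_j\wedge\theta_{q,K}\}\in\mathcal F_{\lambda_j}$. The events $H_j\cap\{G_{\mu_j}>K\}$ are disjoint. Indeed, if two of them occurred with $\lambda_i<\lambda_j$, we would have $\theta_{q,K}\le\mu_i\le\lambda_j$. Therefore
$$\sum_jP[H_j\cap\{G_{\lambda_j}>K\}]\le1/\varepsilon. \tag{4.1}$$
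So, almost surely, for all $q$ and $K$ only finitely many of the events in (4.1) occur.

Fix a path for which this statement and Lemma 4.2 hold. Suppose that $S\cap(\sigma,\tau)$ is nonempty. By Lemma 4.2 it has no isolated points. Removing the points $\lambda_j$ therefore leaves a dense $G_\delta$ subset $S'$, on which every $M^{(n)}$ is continuous. By the Baire category theorem, there are $K\in\mathbb N$ and an open interval $J=(q,r)\subset(\sigma,\tau)$, with $q$ rational, such that $J$ meets $S$ and $G\le K$ on $S'\cap J$.

By right-continuity, $G\le K$ at every point of $S\cap J$ that is not isolated from the right in $S$. This includes every $\mu_j\in J$ with $\lambda_j<\mu_j$, because such a point is isolated from the left. Hence $\theta_{q,K}\ge r$.

Any $t\in S\cap J$ with $G_t>K$ lies outside $S'$ and is isolated from the right. So $t=\lambda_j$ for some $j$ for which $H_j$ occurs. There are only finitely many such points. Thus $G$ is bounded on $S\cap J$, contradicting Lemma 4.2.

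We conclude that $S\cap(\sigma,\tau)=\varnothing$. Lemma 4.1, applied to $[\sigma,\tau]$, now gives (ii). ∎

## 5. Proofs: Sufficiency

### 5.1. A motivating example

Let $Z=1-f$ in a Brownian filtration, where $f$ is the Cantor function. There are $2^n$ gaps of generation $n+1$. In each of them, stake the amount $2^{-n}$ at fair odds on an event of probability $4^{-n}$ that is decided within the gap. Starting from capital one, this defines a nonnegative martingale.

With probability at least $1-2^{-n}$, all bets are lost. The martingale is then within $2^{-n}$ of $Z$ on the Cantor set, and it equals $Z$ on all gaps of earlier generations. Since each gap is used only once, the martingales converge pointwise to $Z$.

In general, surprises will play the role of these bets.

### 5.2. Discarding mass along a closed set

**Lemma 5.1.** *Let $\Gamma$ be closed and optional, $[\sigma,\tau]$ an interval, and $H$ an event. Suppose that $P[H\cap\{\tau'=\tau\}]=0$ for every $\Gamma$-regular interval $[\sigma,\tau']$ with $\tau'\le\tau$. Then, for each $\eta\in(0,1)$, there is a bounded nonnegative martingale $N=N^\tau$, equal to $1$ on $[0,\sigma]$, such that outside an event of probability at most $\eta$,*
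$$N\le2\ \text{ on }\Gamma,\qquad N_\tau\in\{0,1\},\qquad N_\tau=0\ \text{ on }H .$$

*Proof.* Set $\varepsilon=\eta/2$. Call a stopping time $\alpha$ a *starting time* if $\sigma\le\alpha<\tau$ on $\{\alpha<\infty\}$ and there is a bounded nonnegative martingale $N=N^\tau$, equal to $1$ on $[0,\alpha]$, such that
$$P[N_\tau=0\text{ and }N\le2\text{ on }\Gamma\,|\,\mathcal F_\alpha]\ge1-\varepsilon\qquad\text{on }\{\alpha<\infty\}.$$
The constant $\infty$ is a starting time. If $\alpha$ and $\alpha'$ are starting times with martingales $N$ and $N'$, then so is $\alpha\wedge\alpha'$, with martingale
$$1+\mathbf 1_{\{\alpha\le\alpha'\}}(N-1)+\mathbf 1_{\{\alpha'<\alpha\}}(N'-1).$$
Hence there are starting times $\alpha_k$ that decrease to the essential infimum $\alpha_*$ of all starting times.

We claim that $[\sigma,\tau']$ is $\Gamma$-regular for $\tau'=\tau\wedge\alpha_*$. Otherwise it contains an $\varepsilon$-surprise $E$, with conditional probability process $p$. Consider the optional set
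$$O=(\Gamma\cup[\sigma])\cap[\sigma,\infty)\cap\{p<1\},$$
and let $a$ be the smallest constant such that $p\le a$ on $O$, up to an evanescent set. Then $a\le\varepsilon$. Also $a>0$, since $[\sigma]\subset O$ and $\mathbb E[p_\sigma]>0$.

The section theorem gives a stopping time $\alpha$ with $P[\alpha<\infty]>0$ whose graph lies in $O\cap\{p>a/2\}$. On $\{\alpha<\infty\}$ we have $0<p_\alpha<1$, and hence $\alpha<\tau'$. Set $N_t=1$ for $t\le\alpha$ and $N_t=p_t/p_\alpha$ for $t>\alpha$. This is a martingale bounded by $2/a$.

On $E^c$, the process $p$ never reaches $1$. So, on $E^c\cap\{\alpha<\infty\}$, we have $N\le2$ on $\Gamma$ and $N_\tau=0$. Since $p_\alpha\le\varepsilon$, it follows that $\alpha$ is a starting time. But $\alpha<\alpha_*$ with positive probability, a contradiction.

The claim and the hypothesis give $\alpha_*<\infty$ on $H$. Choose $k$ with $P[H\cap\{\alpha_k=\infty\}]\le\eta/2$. The martingale of $\alpha_k$ has the required properties. ∎

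### 5.3. Proof of Theorem 3.2

Assume (c). Then Lemma 5.1 applies to every interval, with $\Gamma=S$ and $H=\{A_\sigma<A_\tau\}$. We begin with a single level of $A$.

**Lemma 5.2.** *Let $u,T,\delta,\eta>0$ and $C=\inf\{t\ge0:A_t>u\}$. There is a bounded martingale $N\ge-1$ with $N_0=1$ such that, outside an event of probability at most $\eta$,*

- *$0\le N\le2$ on $S$;*
- *$N_t=\mathbf 1_{\{A_t\le u\}}$ for all $t\le T$, except possibly those with $0<|t-C|<\delta$.*

*Proof.* Let $C'=C$ on $\{C<\infty,\ A_C>u\}$ and $C'=\infty$ otherwise. Define $C''$ in the same way with $A_C\le u$.

The graph of $C'$ is $\{A>u\}\cap[0,C]$, so $C'$ is a strictly positive predictable time. Take a member $\sigma<C'$ of an announcing sequence, so late that the following holds outside an event of probability $\eta/3$: we have $\sigma>C'-\delta$ if $C'\le T$, and $\sigma\ge T$ if $C'>T$.

Apply Lemma 5.1 twice, each time with error $\eta/3$. Let $N'$ be the martingale for $[\sigma\wedge T,\,C'\wedge T]$. The process $A$ increases on this interval when $C'\le T$. Let $N''$ be the martingale for the interval that equals $[C'',C''+\delta]$ on $\{C''\le T\}$ and $[T,T]$ otherwise. The process $A$ increases on it when $C''\le T$.

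Outside the exceptional events, one of the two intervals is a single point, and both are if $C>T$. The corresponding martingales are then identically one. Hence $N=N'+N''-1$ has the required properties. ∎

*Proof that (c) implies (a).* Fix $n\in\mathbb N$. Choose $K\in\mathbb N$ and a stopping time $\rho\le n$ such that $M^\rho$ is a martingale and
$$P[\rho<n\text{ or }A_n>K]\le2^{-n}.$$
For $j=1,\dots,nK$, let $C_j=\inf\{t\ge0:A_t>j/n\}$. Fix $\eta>0$ with $8K\eta<4^{-n}$. Then choose $\delta\le1/n$ so small that
$$P[0<|\rho-C_j|<\delta\text{ for some }j]\le\eta .$$
Let $N^{(j)}$ be given by Lemma 5.2 with $u=j/n$, $T=n$ and error $\eta/(nK)$. Set
$$L=\frac1n\sum_{j=1}^{nK}(1-N^{(j)}),\qquad \widetilde A=\frac1n\sum_{j=1}^{nK}\mathbf 1_{\{A>j/n\}} .$$
Then $\widetilde A\le A$, and $\widetilde A\ge A-1/n$ on $\{A\le K\}$.

The random variable $\xi=M_\rho-L_\rho$ has mean one and satisfies $\xi\ge-2K$. Outside an event of probability $2\eta$ we have $L_\rho=\widetilde A_\rho$, and hence $\xi\ge Z_\rho\ge0$. Therefore the probability density $\xi^+/\mathbb E[\xi^+]$ is at $L^1$-distance at most $2\mathbb E[\xi^-]\le8K\eta$ from $\xi$.

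Consequently, there is a probability density $\zeta$, bounded and bounded away from zero, with $\mathbb E|\zeta-\xi|\le4^{-n}$. Define $Q_n$ by $\mathrm dQ_n=\zeta\,\mathrm dP$, and let $Z^{(n)}$ be its density process.

By Doob's inequality and the Borel–Cantelli lemma, the following holds almost surely for all large $n$. The conclusions of Lemma 5.2 are valid for every $j$, and
$$|Z^{(n)}_t-Z_t|\le2^{-n}+\frac1n+|L_t-\widetilde A_t|\qquad\text{for all }t\le n .$$

Fix $t$. Only indices $j$ with $0<|t-C_j|<1/n$ contribute to the last term. For such an index,
$$\frac jn\in[A_{t-1/n},A_{t-})\cup[A_{t+},A_{t+1/n}),$$
where $A=0$ at negative times. If $t\notin S$, this set is empty for large $n$. If $t\in S$, each index contributes at most $2/n$, so
$$|L_t-\widetilde A_t|\le2(A_{t-}-A_{t-1/n})+2(A_{t+1/n}-A_{t+})+\frac4n\longrightarrow0 .$$
Hence $Z^{(n)}\to Z$ pointwise. ∎

### 5.4. Approximations on the singular set

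Assume from now on that $X$ satisfies (i) and (ii). Let $Y^{(m)}=R^{(m)}+V^{(m)}$ be as in Definition 2.1, with the bounds stated after it. In the rest of this section, $G$ denotes the finite process $\sup_m|Y^{(m)}|$.

A general process has no compensator to work with. Instead, we shall approximate convex combinations of the $Y^{(m)}$ on $S$. We first match a single increment of $X$.

**Lemma 5.3.** *For every interval $[\alpha,\beta]$ and every $\varepsilon\in(0,1)$, there is a local martingale $N$ with $P[N_\beta-N_\alpha\ne X_\beta-X_\alpha]\le2\varepsilon$.*

*Proof.* Consider the events $E\in\mathcal F_\beta$ with $P[E|\mathcal F_\alpha]\le\varepsilon$, and write $H_E=\{P[E|\mathcal F_\alpha]>0\}$. Given a sequence $(E_j)$ of such events, $E=\bigcup_j(E_j\setminus\bigcup_{i<j}H_{E_i})$ is another one, and $H_E=\bigcup_jH_{E_j}$. So we may choose $E$ for which $H=H_E$ is maximal.

Let $\beta'=\alpha$ on $H$ and $\beta'=\beta$ otherwise. By maximality, an $\varepsilon$-surprise in $[\alpha,\beta']$ would be contained in $H$. It would then be $\mathcal F_\alpha$-measurable, which is impossible. By (ii), $X$ is a local martingale on $[\alpha,\beta']$.

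Choose a bounded $\mathcal F_\beta$-measurable $\xi$ with $P[\xi\ne X_\beta-X_\alpha]\le\varepsilon$, and set
$$\zeta=\mathbf 1_H\Big(\xi-\mathbb E[\xi|\mathcal F_\alpha]\frac{\mathbf 1_E}{P[E|\mathcal F_\alpha]}\Big).$$
Then $\zeta$ is integrable, $\mathbb E[\zeta|\mathcal F_\alpha]=0$, and $\zeta=\xi$ on $H\setminus E$. Take $N_t=X^{\beta'}_t-X^\alpha_t+\mathbb E[\zeta|\mathcal F_t]$. ∎

**Proposition 5.4.** *Let $[\sigma,\tau]$ be an interval, $n\in\mathbb N$ and $\eta\in(0,1)$. There are a convex combination $Y$ of $(Y^{(m)})_{m\ge n}$ and a local martingale $L$ such that, outside an event of probability at most $\eta$,*
$$|L_t-Y_t|\le\eta$$
*for $t=\sigma$, for $t=\tau$, and for all $t\in S\cap[\sigma,\tau]$ with $G_t\le n$.*

*Proof.* Choose $c\ge n$ such that $\Omega_0=\{G_\sigma\vee G_\tau\le c\}$ has probability at least $1-\eta/2$. Set
$$F=(S\cup[\sigma]\cup[\tau])\cap[\sigma,\tau]\cap\{G\le c\}.$$
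This optional set is closed under decreasing limits, and on $\Omega_0$ it contains $\sigma$ and $\tau$. For a measurable process $U$, define
$$d(U)=\inf_L\mathbb E\Big[\mathbf 1_{\Omega_0}\Big(1\wedge\sup_{t\in F}|U_t-L_t|\Big)\Big],$$
where the infimum is over all local martingales. The functional $d$ is subadditive, and $d(aU)\le d(U)$ for $|a|\le1$. By Markov's inequality, it suffices to find convex combinations $Y$ for which $d(Y)$ is arbitrarily small.

*Step 1: Moving the drift to $F$.* This step is a balayage; compare Azéma, Meyer and Yor (1992). Let $D_t=\inf\{s\ge t:s\in F\}$, which belongs to $F$ when finite. Within this proof, define
$$R^{(m)}_\infty=R^{(m)}_\tau,\qquad Y^{(m)}_\infty=Y^{(m)}_\tau\mathbf 1_{\Omega_0},\qquad V^{(m)}_\infty=Y^{(m)}_\infty-R^{(m)}_\infty .$$
Then $|Y^{(m)}|\le c$ on $F\cup\{\infty\}$.

The process $t\mapsto V^{(m)}_{D_t}$ is a difference of two bounded nondecreasing processes. Its optional projection $U^{(m)}$ is therefore a difference of two bounded strong supermartingales. So $U^{(m)}$ is the sum of a local martingale and a predictable process $B^{(m)}$ of finite variation with $B^{(m)}_0=0$. Since $U^{(m)}=V^{(m)}$ on $F$, we have
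$$d(Y^{(m)}-B^{(m)})=0. \tag{5.1}$$

On $[q,D_q]$, the process $U^{(m)}$ agrees with the martingale $\mathbb E[V^{(m)}_{D_q}|\mathcal F_t]$, so $B^{(m)}$ is constant there. Hence $B^{(m)}$ vanishes on $[0,\sigma]$ and is locally constant off the closure $\overline F$.

*Step 2: The jumps of $B^{(m)}$.* Martingale convergence gives, on $\{\gamma<\infty\}$,
$$B^{(m)}_{\gamma+}-B^{(m)}_\gamma=\mathbb E\big[V^{(m)}_{D_{\gamma+}}-V^{(m)}_{D_\gamma}\,\big|\,\mathcal F_\gamma\big]$$
for stopping times $\gamma$, and
$$B^{(m)}_\gamma-B^{(m)}_{\gamma-}=\mathbb E\big[V^{(m)}_{D_\gamma}-V^{(m)}_{D_{\gamma-}}\,\big|\,\mathcal F_{\gamma-}\big]$$
for predictable times $\gamma>0$.

Let $F^-$ be the predictable set of times at which $F$ accumulates from the left. We have $D_{t+}=D_t$ off $F$. We also have $D_{t-}=D_t$ off $F^-$ and $D_{t-}=t$ on $F^-$. So right jumps occur only in $F$, and left jumps only in $F^-$. They are exhausted by *sites* of the following two kinds.

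- A *right site* is a stopping time $\gamma$ with graph in $F$. Set $\beta=D_{\gamma+}$, $\mathcal G=\mathcal F_\gamma$ and $I=(\gamma,\infty)$.
- A *left site* is a predictable time $\gamma$ with graph in $F^-$. Set $\beta=D_\gamma$, $\mathcal G=\mathcal F_{\gamma-}$ and $I=[\gamma,\infty)$.

In both cases $F\cap I\subset[\beta,\infty)$. Since $R^{(m)}$ is a martingale, the corresponding one-sided jump of $B^{(m)}$ is
$$\Delta^{(m)}=\mathbb E[\xi^{(m)}|\mathcal G],\qquad\text{where }\xi^{(m)}=(Y^{(m)}_\beta-Y^{(m)}_\gamma)\mathbf 1_{\{\gamma<\infty\}} .$$
Now $\mathbb E[Y^{(m)}_\gamma|\mathcal G]$ equals $Y^{(m)}_\gamma$ at a right site and $Y^{(m)}_{\gamma-}$ at a left site. In both cases it is bounded by $c$. Hence
$$|\Delta^{(m)}|\le2c. \tag{5.2}$$

We claim that, for each fixed site,
$$\lim_{m\to\infty}d(\Delta^{(m)}\mathbf 1_I)=0. \tag{5.3}$$
The martingale $\mathbb E[\xi^{(m)}-\Delta^{(m)}|\mathcal F_t]$ vanishes off $I$ and is constant from time $\beta$ on. So it agrees with $(\xi^{(m)}-\Delta^{(m)})\mathbf 1_I$ on $F$.

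Set $\gamma'=\gamma\wedge\tau$ and $\beta'=\beta\wedge\tau$. On $\Omega_0$ we have $\xi^{(m)}=Y^{(m)}_{\beta'}-Y^{(m)}_{\gamma'}$. For any local martingale $N$, the process $N^{\beta'}-N^{\gamma'}$ agrees with $(N_{\beta'}-N_{\gamma'})\mathbf 1_I$ on $F$. Therefore
$$\limsup_md(\Delta^{(m)}\mathbf 1_I)\le\mathbb E\big[1\wedge|X_{\beta'}-X_{\gamma'}-(N_{\beta'}-N_{\gamma'})|\big].$$
Lemma 5.3 now gives (5.3).

*Step 3: Averaging makes the jumps small.* Fix $k\in\mathbb N$. We choose indices $m_1,\dots,m_k\ge n$ recursively. Suppose that $m_1,\dots,m_{i-1}$ have been chosen.

Consider the set of times at which one of $B^{(m_1)},\dots,B^{(m_{i-1})}$ has a right jump of absolute value larger than $1/k$. It is optional and has finite sections, and its successive points form a sequence of right sites. The analogous set for left jumps is predictable, and its successive points form a sequence of left sites.

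Let $C^{(i,m)}$ be the sum of $\Delta^{(m)}\mathbf 1_I$ over these two sequences of sites. The probability that the $j$th site of either sequence is finite tends to zero as $j\to\infty$. Together with (5.3), this gives $d(C^{(i,m)})\to0$ as $m\to\infty$. Choose $m_i\ge n$ with $d(C^{(i,m_i)})\le k^{-2}$.

Now set
$$Y=\frac1k\sum_{i=1}^kY^{(m_i)},\qquad B=\frac1k\sum_{i=1}^k\big(B^{(m_i)}-C^{(i,m_i)}\big).$$
By (5.1), we have $d(Y-B)\le1/k$.

At any given time, at most one of the processes $B^{(m_i)}-C^{(i,m_i)}$ has a right jump of absolute value larger than $1/k$. Indeed, once such a jump appears, the right jump at that time is removed from all later processes. The same holds for left jumps. By (5.2), all one-sided jumps of $B$ are bounded by
$$b=(2c+1)/k .$$
Moreover, $B$ is optional and of finite variation, vanishes on $[0,\sigma]$, and is locally constant off $\overline F$.

*Step 4: Tracking $B$.* Set $\sigma_0=\sigma$ and
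$$\sigma_{i+1}=\inf\{t>\sigma_i:|B_t-B_{\sigma_i}|>4b\}\wedge\tau .$$
Then $|B-B_{\sigma_i}|\le5b$ on $[\sigma_i,\sigma_{i+1}]$.

If $\sigma_{i+1}<\tau$, then $\sigma_i<\sigma_{i+1}$ and $|B_{\sigma_{i+1}-}-B_{\sigma_i+}|\ge b$. In that case $(\sigma_i,\sigma_{i+1})$ meets $\overline F$, and hence meets $S$. Since $B$ has finite variation, it also follows that $\sigma_i=\tau$ eventually. Choose $r$ with $P[\sigma_r<\tau]\le1/k$.

By (ii) and Lemma 2.4, Lemma 5.1 applies to $[\sigma_i,\sigma_{i+1}]$ with $\Gamma=S$ and $H=\{S\cap(\sigma_i,\sigma_{i+1})\ne\varnothing\}$. Let $N^{(i)}$, for $1\le i<r$, be the resulting martingales, with errors adding up to at most $1/k$. Define the martingale
$$L=\sum_{i=1}^{r-1}(B_{\sigma_i}-B_{\sigma_{i-1}})(1-N^{(i)}).$$

Work outside the exceptional events, whose total probability is at most $2/k$. On $[\sigma,\sigma_1]$ we have $L=0$ and $|B|\le5b$. Now let $t\in F\cap(\sigma_i,\sigma_{i+1}]$ with $i\ge1$. Then $N^{(j)}_t=0$ for $j<i$ and $N^{(j)}_t=1$ for $j>i$. Also $0\le N^{(i)}_t\le2$, because $t\in S$ or $t=\tau$. Thus
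$$L_t=B_{\sigma_i}-(B_{\sigma_i}-B_{\sigma_{i-1}})N^{(i)}_t,$$
which gives $|L_t-B_t|\le15b$.

Altogether, $d(Y)\le15b+3/k$. This tends to zero as $k\to\infty$. ∎

### 5.5. Proof of Theorem 3.1, sufficiency

We follow $X$ where it is a local martingale, and use Proposition 5.4 in between.

Fix $n\in\mathbb N$. Set $\eta=2^{-n}n^{-2}$ and $t_i=i/n$ for $0\le i\le n^2$. By the remark after Definition 2.3, for each $i<n^2$ there is a stopping time $\theta_i\in[t_i,t_{i+1}]$ such that $X$ is a local martingale on $[t_i,\theta_i]$ and
$$P[\theta_i<t_{i+1}<\tau_{t_i}]\le\eta. \tag{5.4}$$
Choose $n'\ge n$ such that, outside an event of probability $2^{-n}$, we have $\sup_{m\ge n'}|Y^{(m)}-X|\le\eta$ at all the times $t_i$ and $\theta_i$.

Apply Proposition 5.4 to $[\theta_i,t_{i+1}]$, with $n'$ and $\eta$, to obtain a local martingale $L^{(i)}$. Define the local martingale
$$X^{(n)}=X_0+\sum_{i<n^2}\big(X^{\theta_i}-X^{t_i}\big)+\sum_{i<n^2}\big((L^{(i)})^{t_{i+1}}-(L^{(i)})^{\theta_i}\big).$$
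The exceptional events of this construction, including those in (5.4), have total probability at most $3\cdot2^{-n}$. Almost surely, none of them occurs for large $n$.

For such $n$, we have $|L^{(i)}-X|\le2\eta$ at $\theta_i$ and at $t_{i+1}$. Hence
$$|X^{(n)}-X|\le4i\eta\le2^{2-n}\qquad\text{on }[t_i,\theta_i]. \tag{5.5}$$
For $t\in S\cap[\theta_i,t_{i+1}]$ with $G_t\le n$, we obtain
$$|X^{(n)}_t-X_t|\le2^{2-n}+\sup_{m\ge n}|Y^{(m)}_t-X_t| .$$
Since $G$ is finite, these two bounds give convergence at every $t\in S$.

Now let $t\notin S$, so that $t\in(q,\tau_q)$ for some rational $q$. For large $n$, a cell $[t_i,t_{i+1}]$ containing $t$ satisfies $q\le t_i$ and $t_{i+1}<\tau_q$. By Lemma 2.4, $\tau_q\le\tau_{t_i}$. Since the event in (5.4) does not occur, $\theta_i=t_{i+1}$, and (5.5) applies at $t$.

Thus $X^{(n)}\to X$ pointwise. ∎

## Appendix A: Paths of Baire class one

We use Baire's theorem that the restriction of a function of Baire class one to a nonempty compact set has a point of continuity; see Kechris (1995), Theorem 24.15. All random suprema and infima below are measurable by the projection theorem.

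**Lemma A.1.** *Let $X$ be a measurable process with paths of Baire class one. Then $X$ is the pointwise limit of measurable processes $\Xi^{(n)}$, not necessarily adapted, each of which has only finitely many possible paths. These paths are continuous, piecewise linear and compactly supported.*

*Proof.* Fix $k\in\mathbb N$. For countable ordinals $\alpha$, define measurable sets $K_\alpha$ with compact sections as follows. Start with $K_0=[0,k]$. Obtain $K_{\alpha+1}$ from $K_\alpha$ by removing each open interval $J$ with rational endpoints for which the oscillation of $X$ on $K_\alpha\cap J$ is less than $1/k$. At limit ordinals, take intersections.

For each $J$, the map $\alpha\mapsto P[K_\alpha\cap J=\varnothing]$ is nondecreasing on the countable ordinals, and hence eventually constant. So $K_{\alpha+1}=K_\alpha$ almost surely for some countable $\alpha$. By Baire's theorem, $K_\alpha$ is then empty.

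Consider the intersections of the sets $K_\beta$, $\beta<\alpha$, with compact intervals with rational endpoints. Collect them, for all $k$, in a single sequence $(\Lambda_i)$. Almost surely, each $t\ge0$ belongs to sets $\Lambda_i$ on which the oscillation of $X$ is arbitrarily small.

For fixed $n$ and $\omega$, consider the constraints
$$\inf_{\Lambda_i}X-\frac1n<f<\sup_{\Lambda_i}X+\frac1n\qquad\text{on }\Lambda_i,\quad i\le n .$$
Near any $t$, the constant $X_t$ satisfies them, because the sets $\Lambda_i$ that do not contain $t$ are closed. A partition of unity therefore gives a continuous solution $f$.

The inequalities are strict and are imposed on compact sets. So there is also a solution in a fixed enumeration $(f_l)$ of the continuous, compactly supported, piecewise linear functions with rational vertices. Let $l(\omega)$ be the first index that works, and choose $l_n$ with $P[l>l_n]\le2^{-n}$. Then $\Xi^{(n)}=f_l\mathbf 1_{\{l\le l_n\}}$ converges pointwise to $X$. ∎

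*Proof of Proposition 2.2.* In the first case, set $\xi_t=\int_t^{t+1}\sup_{r\le s}|X_r|\,\mathrm ds$. This process is continuous, nondecreasing and integrable at each time, and it dominates $|X|$. Replace $\Xi^{(n)}$ by $(-\xi)\vee(\Xi^{(n)}\wedge\xi)$. The new processes still converge to $X$. They are continuous and have integrable variation on compact time intervals.

The optional projection $Y^{(n)}$ of $\Xi^{(n)}$ is the sum of a martingale and the dual predictable projection of $\Xi^{(n)}-\Xi^{(n)}_0$, which is continuous. Moreover, $|Y^{(n)}-X|$ is bounded by the optional projection of $\sup_{m\ge n}|\Xi^{(m)}-X|$. By dominated convergence, these projections decrease to zero at each bounded stopping time. By the section theorem, they do so pointwise. Thus $X$ is of the first class.

In the second case, apply this construction to $\tanh X$, which gives processes $Y^{(n)}$ bounded by one. Then $\tanh^{-1}((1-1/n)Y^{(n)})$ converges pointwise to $X$. Each of these processes is a bounded semimartingale that does not jump at predictable times. The predictable part of its canonical decomposition is therefore continuous.

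The last assertion of the proposition is immediate from Definition 2.1. ∎

## References

Azéma, J., Meyer, P.-A. and Yor, M. (1992). Martingales relatives. In *Séminaire de Probabilités XXVI* 307–321. Springer.

Cherny, A. (2006). Some particular problems of martingale theory. In *From Stochastic Calculus to Mathematical Finance* 109–124. Springer.

Cvitanić, J., Schachermayer, W. and Wang, H. (2001). Utility maximization in incomplete markets with random endowment. *Finance Stoch.* **5** 259–272.

Czichowsky, C. and Schachermayer, W. (2016). Strong supermartingales and limits of nonnegative martingales. *Ann. Probab.* **44** 171–205.

Dellacherie, C. and Meyer, P.-A. (1978). *Probabilities and Potential.* North-Holland.

Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B.* North-Holland.

Dudley, R. M. (1977). Wiener functionals as Itô integrals. *Ann. Probab.* **5** 140–141.

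Émery, M., Stricker, C. and Yan, J. A. (1983). Valeurs prises par les martingales locales continues à un instant donné. *Ann. Probab.* **11** 635–641.

Föllmer, H. (1972). The exit measure of a supermartingale. *Z. Wahrsch. Verw. Gebiete* **21** 154–166.

Gardiner, S. J. and Gustafsson, A. (2005). Pointwise convergence and radial limits of harmonic functions. *Israel J. Math.* **145** 243–256.

Harrison, J. M. and Pliska, S. R. (1981). Martingales and stochastic integrals in the theory of continuous trading. *Stochastic Process. Appl.* **11** 215–260.

Karatzas, I. and Žitković, G. (2003). Optimal consumption from investment and random endowment in incomplete semimartingale markets. *Ann. Probab.* **31** 1821–1858.

Kechris, A. S. (1995). *Classical Descriptive Set Theory.* Springer.

Kramkov, D. and Schachermayer, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. *Ann. Appl. Probab.* **9** 904–950.

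Lukeš, J., Malý, J., Netuka, I., Smrčka, M. and Spurný, J. (2003). On approximation of affine Baire-one functions. *Israel J. Math.* **134** 255–287.

Mertens, J.-F. (1972). Théorie des processus stochastiques généraux; applications aux surmartingales. *Z. Wahrsch. Verw. Gebiete* **22** 45–68.

Osgood, W. F. (1901). Note on the functions defined by infinite series whose terms are analytic functions of a complex variable. *Ann. of Math. (2)* **3** 25–34.

Perkowski, N. and Ruf, J. (2015). Supermartingales as Radon–Nikodym densities and related measure extensions. *Ann. Probab.* **43** 3133–3176.

Weisz, F. (1994). *Martingale Hardy Spaces and Their Applications in Fourier Analysis.* Lecture Notes in Math. **1568**. Springer.
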